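\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\Ha}{\mathcal S}
\newcommand{\Jac}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\title{Geodesic random walks on general sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

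\begin{document}

\begin{abstract}
We prove an invariance principle for random walks along minimizing geodesics on an arbitrary complete sub-Riemannian manifold. There is no restriction on the step, the corank or the abnormal minimizers. When each geodesic is chosen by sampling a volume at its endpoint, in a thin metric shell, the walk converges from every regular point to a diffusion determined explicitly by the tangent Carnot groups. For steps of exactly prescribed length, the same limit holds in measure along a set of lengths of density one. In step two it holds from every regular point and along all lengths, and there is also a convergent geodesic walk that uses no volume. The limit is symmetric with respect to the sampled volume precisely when this is a multiple of the spherical Hausdorff measure. On compact real-analytic manifolds it never reaches the singular set.
\end{abstract}

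\maketitle
\tableofcontents

\section{Introduction}

Let a particle on a Riemannian manifold repeatedly choose a direction at random and travel a distance $\eps$ along the corresponding geodesic. Under parabolic scaling its path converges to Brownian motion \cite{Jor}. In this way the Laplacian is recovered from the geodesics alone.

On a sub-Riemannian manifold the unit covectors at a point form a cylinder, and there is no uniform choice of direction. One remedy is to fix a complement to the distribution \cite{BNR,GL,HNSSW}. Agrachev, Boscain, Neel and Rizzi \cite{ABNR} proposed a more intrinsic one: to weight each geodesic by the volume it reaches, at its endpoint or at a fraction $c$ of its length. They found the scaling limit on Riemannian manifolds and on contact Carnot groups, where its symbol is in general not the sub-Riemannian metric. They left the general contact case open. For general structures they raised the questions of what to do with abnormal geodesics and of which volume to use.

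These works prove convergence by expanding the transition operator on smooth functions. On a general manifold this method meets three obstacles.
\begin{itemize}
\item It requires the mean displacement of a step up to $o(\eps^2)$. The nilpotent approximation of the sphere gives it only up to $O(\eps^{1+1/s})$, where $s$ is the step.
\item When there are abnormal minimizers, the exponential map need not parametrize the sphere.
\item The limit need not have smooth coefficients, even on a contact manifold.
\end{itemize}
The closest earlier result is due to Baudoin, Junn\'e and Tewodrose \cite{BJT}, who study averages over metric balls on equiregular manifolds. They prove pointwise convergence of the rescaled averaging operator in step at most two and on Lie groups. In general they prove distributional convergence of its volume-weighted version on smooth functions. This identifies the candidate generator, but does not give convergence of the processes, nor does it cover steps of prescribed length.

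Here we prove convergence of the processes in every step, for sampling at the endpoint of minimizing geodesics. The generator is
\[
L_\omega=\dive_{\theta\omega}(A\nabla).
\]
Here $\omega$ is the sampled volume, $\theta(x)$ is the volume of the unit ball of the tangent group at $x$, and $A_x$ is the rank times the horizontal covariance of its unit sphere. No Sard-type property is assumed. Both $\theta$ and $A$ are used only as continuous objects.

Section~\ref{s:sampling} contains these results and two consequences. First, the volume singled out by the walk is the spherical Hausdorff measure. On Carnot groups it is proportional to the Popp volume, which is the one that appears in \cite{ABNR}, but in general the two differ. Second, on singular structures the limit is confined to the regular region, under mild hypotheses. In Section~\ref{s:exp} we sample through the exponential map, as in \cite{ABNR}, and prove convergence for all structures of step two. For endpoint sampling along minimizers, this settles the contact problem. We also show that in step two one can choose a minimizing covector uniformly, which gives a canonical diffusion without any volume.

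All of these walks are reversible, and we deduce their convergence from one criterion, stated in Section~\ref{s:conv}. It is in the tradition of Stroock and Zheng \cite{SZ}. Ball walks have been studied spectrally on Riemannian manifolds \cite{LM} and through Gaussian bounds on metric spaces \cite{MS}. Our transition kernels, however, may be singular and may have unbounded mass. The geometric input that replaces a density is Agrachev's theorem on points of smoothness \cite{Agr}: one smooth piece of the sphere makes two steps spread over a ball. This controls oscillations at the scale of a step, and it is then enough to know that the mean displacement is $o(\eps)$. We also use the compactness method of Avellaneda and Lin \cite{AvL} and the forward--backward martingales of Lyons and Zheng \cite{LZ}.

Some questions remain. For steps of exact length on general structures we have to omit a set of lengths of density zero, and the convergence is in measure with respect to the starting point. We do not know whether these restrictions are necessary. We do not treat the walks of \cite{ABNR} that sample at an intermediate time or follow non-minimizing geodesics.

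Table~\ref{tab} lists the convergence results. All proofs are in Section~\ref{s:proofs}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}\hline
Step sampled from & Structure & Convergence & Theorem\\\hline
ball or thin shell & arbitrary & all $\eps$, every regular point & \ref{t:shell}\\
sphere & arbitrary & $\eps$ of density one, in measure & \ref{t:sphere}\\
minimizing covectors & step two, or Goh-free & all $\eps$, every regular point & \ref{t:exp}\\\hline
\end{tabular}
\medskip
\caption{The limit is assumed not to explode; see Remark~\ref{r:explosion} and Theorem~\ref{t:confine}.}\label{tab}
\end{table}

\section{Convergence of reversible random walks}\label{s:conv}

\subsection{Regular points and tangent groups}
Let $M$ be a connected manifold of dimension $n\ge2$. Its sub-Riemannian structure is generated by smooth vector fields $X_1,\dots,X_N$ satisfying H\"ormander's condition, and the rank may vary. We assume that the distance $d$ is complete, and write $\nabla$ for the horizontal gradient. A \emph{volume} is a measure with positive continuous density. We fix a volume $\omega$ on $M$. For background see \cite{ABB,Jean}.

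Let $\D^j_x$ be the span at $x$ of the brackets of length at most $j$, and put $Q(x)=\sum_{j\ge0}(n-\dim\D^j_x)$. A point is \emph{regular} if all the dimensions $\dim \D^j$ are constant near it. Regular points form a dense open set, and we fix a connected component $\Omega$ of it. Thus $\Omega=M$ in the equiregular case. We write $k$, $s$ and $Q$ for the rank, the step and the value of $Q(x)$ on $\Omega$.

The tangent cone at $x\in\Omega$ is a Carnot group $G_x$, which we identify with its Lie algebra. It has dilations $\dil_t$ and a Haar measure $\omega_x$ induced by $\omega$. For $\xi\in G_x$, let $\xi_H\in\D^1_x$ be its horizontal component and $\|\xi\|_x$ its distance from the identity.

An \emph{adapted frame} is a local frame $Y_1,\dots,Y_n$ adapted to the flag $\D^j$, with weights $w_1\le\dots\le w_n$ and with $Y_1,\dots,Y_k$ orthonormal. It identifies $G_x$ with $\R^n$ and defines the charts
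\[
\Phi^\eps_x(\xi)=\exp\Big(\sum_{i=1}^n\eps^{w_i}\xi_iY_i\Big)(x).
\]
The following standard facts hold locally uniformly in $x$, for $\xi,\xi'$ in bounded sets and for small $\eps$ and $r$. See \cite{Bel,Jean,DM,NSW,Jer}.
\begin{itemize}
\item[(F1)] The fields $Y_i^{x,\eps}=\eps^{w_i}(\Phi_x^\eps)^*Y_i$ are smooth in $(x,\eps,\xi)$ up to $\eps=0$, where they are the left-invariant fields of $G_x$. The density $\rho_{x,\eps}(\xi)$ of $\eps^{-Q}(\Phi_x^\eps)^*\omega$ is continuous up to $\eps=0$, where it equals the constant density $\rho_x$ of $\omega_x$.
\item[(F2)] For each $R$, the ball $B(x,R\eps)$ lies in the image under $\Phi_x^\eps$ of a fixed bounded set. The distances $d_{x,\eps}(\xi,\xi')=\eps^{-1}d(\Phi_x^\eps\xi,\Phi_x^\eps\xi')$ satisfy
\[
C^{-1}|\xi-\xi'|\le d_{x,\eps}(\xi,\xi')\le C|\xi-\xi'|^{1/s},\qquad |d_{x,\eps}-d_{x,0}|\le C\eps^{1/s}.
\]
Here $d_{x,0}$ is the distance of $G_x$, which is continuous in $x$.
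\item[(F3)] We have $C^{-1}r^Q\le\omega(B(x,r))\le Cr^Q$, and the $L^2$ Poincar\'e inequality holds on $B(x,r)$ with constant $Cr$.
\end{itemize}

\subsection{Symmetric diffusions}
Let $m$ be a volume on $\Omega$ and $A$ a continuous field of positive definite symmetric endomorphisms of $\D^1$. By $L=\dive_m(A\nabla)$ we mean the generator of the closure in $L^2(m)$ of
\[
\En(u,v)=\int_\Omega\langle A\nabla u,\nabla v\rangle\,dm,\qquad u,v\in C_c^\infty(\Omega).
\]
Weak solutions are always understood locally in $\Omega$. By (F3) the local De Giorgi--Nash--Moser theory applies \cite{Sturm}. The minimal diffusion therefore has a positive continuous transition density, and its law $P_q$ is defined for every $q\in\Omega$. For bounded Borel $f$ and $\lambda>0$, the resolvent $R_\lambda f$ is a bounded continuous weak solution of $(\lambda-L)u=f$.

We say that the diffusion \emph{does not explode} if it stays in $\Omega$ for all time. In that case $R_\lambda f$ is the only bounded weak solution, since $e^{-\lambda t}v(q_t)$ is a martingale for the difference $v$ of two of them \cite{FOT}. Conversely, $1-\lambda R_\lambda1$ solves $(\lambda-L)v=0$. So there is no explosion if, for some $\lambda>0$, every bounded solution $v$ of this equation vanishes. Testing the equation with $\varphi^2v$ gives
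\begin{equation}\label{e:cacc0}
\lambda\int v^2\varphi^2\,dm\le\int v^2\langle A\nabla\varphi,\nabla\varphi\rangle\,dm
\end{equation}
for Lipschitz $\varphi$ with compact support in $\Omega$.

\subsection{The convergence criterion}
Let $\eps$ tend to $0$ through a subset of $(0,1)$, and put $\delta=\eps^2/(2k)$ as in \cite{ABNR}. We write $|\sigma|$ for the mass of a measure $\sigma$.

\begin{definition}
Let $\sigma_x^\eps$ be a finite measure on the closed ball $\bar B(x,\eps)$, Borel in $x$. From $x$, the associated \emph{geodesic random walk} picks $y$ with law $\sigma^\eps_x/|\sigma_x^\eps|$ and moves to $y$ in time $\delta$, at constant speed along a minimizing geodesic. It stays at $x$ if $\sigma_x^\eps=0$. Its law on $C([0,\infty),M)$, when started at $q$, is denoted by $P^\eps_q$.
\end{definition}

The minimizer may be abnormal, and it may be selected by any measurable rule. Put $J_\eps(dx,dy)=\omega(dx)\sigma_x^\eps(dy)$. Given an adapted frame, let $\nu_x^\eps$ be the pull-back of $\sigma_x^\eps$ by $\Phi_x^\eps$.

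\begin{definition}
For $x\in\Omega$, let $\nu_x$ be a finite measure on the closed unit ball of $G_x$, weakly continuous in $x$, under which $\xi_H$ has mean zero and nondegenerate covariance. The family $\sigma^\eps$ is \emph{admissible}, with tangent measures $\nu_x$, if (A1) holds and every point of $\Omega$ has a neighborhood $U\Subset\Omega$, with an adapted frame near $\bar U$, on which (A2) and (A3) hold.
\begin{itemize}
\item[(A1)] For every compact $K\subset\Omega$ and all small $\eps$, the measure $J_\eps$ is symmetric on $K\times K$.
\item[(A2)] $\int_U|\nu_x^\eps(\psi)-\nu_x(\psi)|\,\omega(dx)\to0$ for every continuous $\psi$ on $\R^n$.
\item[(A3)] There are $a>0$, $\xi_0\in\R^n$ and a neighborhood $U'$ of $\bar U$ with the following property. For small $\eps$ there is a kernel $(\tau_x)_{x\in U'}$ such that $\tau_x\le\sigma_x^\eps$ for almost every $x$, $|\tau_x|\le1$, $\int_{U'}\tau_x\,\omega(dx)\le\omega$, and
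\[
\int\tau_y\,\tau_x(dy)\ge a\,\eps^{-Q}\,\omega|_{B(\Phi^\eps_x(\xi_0),a\eps)}\qquad\text{for }x\in U.
\]
\end{itemize}
The family is \emph{uniformly admissible} if, in addition, $\nu_x^\eps(\psi)\to\nu_x(\psi)$ uniformly on $U$ and $\tau_x\le\sigma_x^\eps$ for every $x\in U'$.
\end{definition}

\begin{theorem}\label{t:general}
Let $\sigma^\eps$ be admissible, and set
\[
m=|\nu_x|\,\omega,\qquad A_x=\frac{k}{|\nu_x|}\int\xi_H\otimes\xi_H\,d\nu_x .
\]
Suppose that the diffusion generated by $\dive_m(A\nabla)$ does not explode, and let $P_q$ be its law.
\begin{itemize}
\item[(i)] $P_q^\eps\to P_q$ locally in measure. That is, if $\mathbf d$ metrizes weak convergence, then $\omega\{q\in K:\mathbf d(P_q^\eps,P_q)>\alpha\}\to0$ for every compact $K\subset\Omega$ and every $\alpha>0$. In particular, the walks converge for every absolutely continuous initial law on $\Omega$.
\item[(ii)] If $\sigma^\eps$ is uniformly admissible, then $P_q^\eps\to P_q$ weakly for every $q\in\Omega$.
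\end{itemize}
\end{theorem}

No rate is required in (A2), so the drifts of the walks may be unbounded as $\eps\to0$.

\begin{rmk}\label{r:explosion}
Non-explosion plays no role in the local behavior. Given a compact $K\subset\Omega$, multiply $J_\eps$ by $f(x)f(y)$, where $f$ is positive and continuous on $\Omega$, zero outside $\Omega$, and equal to $1$ near $K$. This preserves admissibility and replaces $m$ by $f^2m$. It changes neither the walk nor the diffusion before they leave $K$. Fix a smooth proper function $\psi\ge0$ on $\Omega$, and choose $f$ so that $\int|\nabla\psi|^2f^2dm<\infty$. Then \eqref{e:cacc0}, with $\varphi=(1-\psi/R)_+$ and $R\to\infty$, excludes explosion.
\end{rmk}

\section{Geodesic random walks with volume sampling}\label{s:sampling}

\subsection{The limit operator}
Let $\hat\sigma_x$ be the measure on the unit sphere of $G_x$ defined by the polar decomposition
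\[
\omega_x=\int_0^\infty t^{Q-1}(\dil_t)_*\hat\sigma_x\,dt .
\]
It is the perimeter measure of the unit ball, by the coarea formula and the eikonal equation in Carnot groups \cite{MSC}. Its mass is $Q\theta(x)$, where
\[
\theta(x)=\omega_x\{\|\xi\|_x<1\}=\lim_{r\to0}r^{-Q}\omega(B(x,r)).
\]
We define
\begin{equation}\label{e:L}
A_x=\frac{k}{Q\theta(x)}\int\xi_H\otimes\xi_H\,d\hat\sigma_x,\qquad L_\omega=\dive_{\theta\omega}(A\nabla).
\end{equation}
The tensor $A_x$ depends only on $G_x$, and $A_x\le k$. At a Riemannian point it is the identity.

\subsection{Sampling in a thin shell}
Given $\eta\in(0,1]$, the \emph{shell walk} chooses the end of each step according to $\omega$ in the set
\[
\{y:(1-\eta)\eps\le d(x,y)<\eps\}.
\]
For $\eta=1$ this is the ball walk. If $\eta\to0$, every step has length $\eps(1+o(1))$.

\begin{theorem}\label{t:shell}
Let $M$ be any complete sub-Riemannian manifold with a volume $\omega$, and suppose that the diffusion generated by $L_\omega$ on $\Omega$ does not explode. Let $\eta=\eta(\eps)$ satisfy $\eta\to\eta_0\in[0,1]$ and $\eps^{1/s}/\eta\to0$. Then, from every $q\in\Omega$, the shell walk converges weakly to the diffusion generated by $\kappa L_\omega$, where
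\[
\kappa=1\quad\text{if }\eta_0=0,\qquad
\kappa=\frac{Q}{Q+2}\,\frac{1-(1-\eta_0)^{Q+2}}{1-(1-\eta_0)^Q}\quad\text{if }\eta_0>0 .
\]
\end{theorem}

\subsection{Steps of exact length}
Define the surface measure of the sphere as the weak limit
\begin{equation}\label{e:surface}
\sigma_{x,r}=\lim_{h\downarrow0}h^{-1}\,\omega|_{\{r-h\le d(x,\cdot)<r\}},
\end{equation}
and put $\sigma_{x,r}=0$ when the limit does not exist. For each $x\in\Omega$ it exists for almost every small $r$. The \emph{sphere walk} is the walk with kernel $\sigma_{x,\eps}$.

Where $d(x,\cdot)$ is smooth, $\sigma_{x,r}$ is the density $|\iota_{\dot\gamma(r)}\omega|$ used in \cite{ABNR}. So the sphere walk is their walk along minimizers with $c=1$, extended to the part of the sphere that the exponential map does not describe.

\begin{theorem}\label{t:sphere}
Let $M$, $\omega$ and $\Omega$ be as in Theorem~\ref{t:shell}. There is a measurable set $I\subset(0,1)$, with $|I\cap(0,r)|/r\to1$ as $r\to0$, such that as $\eps\to0$ in $I$ the sphere walk converges to the diffusion generated by $L_\omega$, in the sense of Theorem~\ref{t:general}(i).
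\end{theorem}

\subsection{The role of the Hausdorff volume}
Let $M$ be equiregular, and let $\Ha$ be its $Q$-dimensional spherical Hausdorff measure. By \cite{ABB12}, $\theta$ is a constant multiple of $d\omega/d\Ha$. A symmetric diffusion with a positive transition density has only one reversible volume, up to a constant. Hence \eqref{e:L} gives the following.

\begin{cor}\label{c:hausdorff}
If $\omega=e^h\Ha$, then $L_\omega=\dive_{e^{2h}\Ha}(A\nabla)$. The limit diffusion is reversible with respect to $\omega$ if and only if $\omega$ is a constant multiple of $\Ha$.
\end{cor}

Thus $\dive_\Ha(A\nabla)$ is obtained from the distance alone. Already on contact manifolds of dimension $5$, the density of $\Ha$ need not be of class $C^5$ \cite{ABB12}. In that case no smooth volume, and in particular not the Popp volume, has the property in the corollary.

\begin{rmk}
Let $\omega=e^h\Ha$ with $h$ smooth. Sampling the interpolated volume $e^{ch}\Ha$ gives the generator
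\[
\dive_\omega(A\nabla)+(2c-1)A\nabla h,
\]
which is symmetric with respect to $\omega$ exactly when $c=1/2$ or $h$ is constant. This has the same form as the operators found in \cite{ABNR} on Riemannian manifolds and contact Carnot groups.
\end{rmk}

\subsection{Singular structures}
We call $\Omega$ \emph{principal} if $Q=\min_{x\in M}Q(x)$. Every regular component of a real-analytic structure is principal.

\begin{theorem}\label{t:confine}
Let $\Omega$ be principal. Suppose that $\int_{\Omega\cap B(o,r)}\theta\,d\omega\le Ce^{Cr}$ for some $o\in M$ and all $r$, as is always the case when $M$ is compact. Then the diffusion generated by $L_\omega$ does not explode. In particular, it never reaches the singular set.
\end{theorem}

Nothing is assumed about the singular set, which may have positive measure.

\begin{example}
On the Grushin plane, with $X_1=\partial_x$, $X_2=x\partial_y$ and $\omega=dx\,dy$, we have $\theta=\pi|x|$ and
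\[
L_\omega=\partial_x^2+x^{-1}\partial_x+x^2\partial_y^2 .
\]
The walks can cross the line $x=0$, but in the limit $|x|$ is a two-dimensional Bessel process. The operator for which Boscain and Laurent \cite{BL} proved quantum confinement has the opposite drift.
\end{example}

\section{Sampling through the exponential map}\label{s:exp}

Let $H$ be the sub-Riemannian Hamiltonian. For $\zeta\in T_x^*M$, let $\gamma_\zeta$ be the normal geodesic with initial covector $\zeta$. Let $d\zeta$ be the Lebesgue measure on $T_x^*M$ for which $\omega(dx)\,d\zeta$ is the Liouville measure. Decompose it as $\int_0^\infty\ell_{x,r}\,dr$, where $\ell_{x,r}$ is a smooth measure on the cylinder $\{2H=r^2\}$. Let $\Jac(\zeta)$ be the absolute Jacobian of $\zeta\mapsto\gamma_\zeta(1)$ with respect to $d\zeta$ and $\omega$.

\begin{definition}
For $\beta\in[0,1]$, the \emph{$\beta$-walk} follows $\gamma_\zeta|_{[0,1]}$, where $\zeta$ has law proportional to
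\begin{equation}\label{e:beta}
\Jac(\zeta)^\beta\,\mathbf 1_{\{\gamma_\zeta|_{[0,1]}\text{ is minimizing}\}}\,\ell_{x,\eps}(d\zeta).
\end{equation}
It stays at $x$ if this measure cannot be normalized.
\end{definition}

For $\beta=1$ this is exactly the walk along minimizers of \cite{ABNR} with $c=1$. For $\beta=0$, where $\Jac^0=1$, the covector is uniform among the minimizing ones and the walk does not depend on $\omega$.

We call $\Omega$ \emph{Goh-free} if no $G_x$, $x\in\Omega$, has a non-constant minimizer with a non-zero abnormal lift that annihilates the first two layers. This is automatic when $s\le2$.

\begin{theorem}\label{t:exp}
Let $\Omega$ be Goh-free and $\beta\in[0,1]$. For $x$ in a compact subset of $\Omega$ and small $\eps$, the measure \eqref{e:beta} is finite and non-zero. So is the corresponding measure at the identity of $(G_x,\omega_x)$ with $\eps=1$. Let $\nu_x^{(\beta)}$ be its image under the exponential map of $G_x$, and set
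\[
L^{(\beta)}=\dive_{m_\beta}(A^{(\beta)}\nabla),\qquad m_\beta=|\nu_x^{(\beta)}|\,\omega,\qquad A_x^{(\beta)}=\frac k{|\nu_x^{(\beta)}|}\int\xi_H\otimes\xi_H\,d\nu_x^{(\beta)}.
\]
If the diffusion generated by $L^{(\beta)}$ does not explode, then the $\beta$-walk converges weakly to it as $\eps\to0$, from every $q\in\Omega$. Moreover $L^{(1)}=L_\omega$, and $L^{(0)}$ is independent of $\omega$.
\end{theorem}

\begin{example}
Some hypothesis is needed for $\beta=0$. The Cartan group $G$ has weights $1,1,2,3,3$. Dilating a geodesic on $[0,1]$ acts on its covector by $p_i\mapsto t^{2-w_i}p_i$, which preserves Lebesgue measure. The minimizing covectors of speed in $(2^{-j-1},2^{-j}]$ therefore have the same measure for every $j$, and this measure is positive by Lemma~\ref{l:stable} below. Each of them, for $j\ge0$, extends to a minimizing unit covector of $G\times\R$. So on $G\times\R$ the measure \eqref{e:beta} with $\beta=0$ is infinite.
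\end{example}

\section{Proof of the results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:general}}
Choose compact sets $K_\eps$ that exhaust $\Omega$ so slowly that $J_\eps$ is finite and symmetric on $K_\eps\times K_\eps$. Replace $\sigma_x^\eps$ by $\mathbf 1_{K_\eps}(x)\,\sigma_x^\eps|_{K_\eps}$. For small $\eps$ this does not change the walk before it leaves a given compact subset of $\Omega$. As the limit does not explode, it suffices to treat the new walk. We may thus assume that $m_\eps=|\sigma_x^\eps|\,\omega$ is a finite reversible measure. By (A2), $m_\eps\to m$ in total variation on compact subsets of $\Omega$.

Let $\Pi_\eps$ be the transition operator, let $L_\eps=(\Pi_\eps-1)/\delta$, and put
\[
\En_\eps(u,v)=\frac k{\eps^2}\iint(u(y)-u(x))(v(y)-v(x))\,dJ_\eps=-\int v\,L_\eps u\,dm_\eps .
\]
We write $\En_\eps(u;V)$ for the same double integral with $v=u$, taken over $V\times V$.

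Let $\chi$ be Lipschitz with $0\le\chi\le1$, and let $V$ contain the closed $\eps$-neighborhood of $\supp\chi$. Writing $\Delta f=f(y)-f(x)$, we have $\Delta u\,\Delta(\chi^2u)=(\Delta(\chi u))^2-u(x)u(y)(\Delta\chi)^2$. Hence
\begin{equation}\label{e:cacc}
\En_\eps(\chi u,\chi u)\le\int_V|u\,L_\eps u|\,dm_\eps+k\Lip(\chi)^2\int_Vu^2\,dm_\eps .
\end{equation}
Averages $\fint$ and $L^2$ norms below refer to $\omega$.

\begin{lemma}\label{l:limit}
Let $V\subset U$ be open. Let $u_\eps$ be bounded Borel functions such that $\|u_\eps\|_{L^2(V)}+\En_\eps(u_\eps;V)$ is bounded along a sequence $\eps\to0$. Then a subsequence converges in $L^2_{\rm loc}(V)$ to a function $u$ with $\nabla u\in L^2_{\rm loc}(V)$, and
\[
\En_\eps(u_\eps,\varphi)\to\En(u,\varphi)\qquad\text{for every }\varphi\in C_c^\infty(V).
\]
\end{lemma}

\begin{proof}
All integrals over the base are taken on compact subsets of $V$, on which the constants may depend.

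\emph{Step 1: oscillation at scale $\eps$.} The upper bounds in (A3) and the triangle inequality give
\[
\iiint|u_\eps(z)-u_\eps(x)|^2\,\tau_y(dz)\,\tau_x(dy)\,\omega(dx)\le C\eps^2 .
\]
The maps $x\mapsto\Phi_x^\eps(\xi_0)$ tend smoothly to the identity. The lower bound in (A3) and a change of variable therefore give
\[
\int\fint_{B(z,a\eps)}\fint_{B(z,a\eps)}|u_\eps(y)-u_\eps(y')|^2\,\omega(dy)\,\omega(dy')\,\omega(dz)\le C\eps^2 .
\]
If $d(y,y')<a\eps/2$, both points lie in $B(z,a\eps)$ for all $z\in B(y,a\eps/2)$. Thus
\begin{equation}\label{e:pairs}
\eps^{-Q}\iint_{d(y,y')<b\eps}|u_\eps(y)-u_\eps(y')|^2\,\omega(dy)\,\omega(dy')\le C_b\,\eps^2
\end{equation}
for $b=a/2$. If $d(y,y')<3b\eps/2$, every point within $b\eps/4$ of a midpoint is within $b\eps$ of both $y$ and $y'$. Averaging over these points passes from $b$ to $3b/2$. So \eqref{e:pairs} holds for all $b$.

Fix a closed Euclidean ball $\Xi\subset\R^n$ containing the supports of all $\nu_x^\eps$ and $\nu_x$, and fix $R$ with $\Phi_x^\eps(\Xi)\subset B(x,R\eps)$. By \eqref{e:pairs}, the functions
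\[
g_\eps(x)=\frac1\eps\Big(\fint_{B(x,(R+1)\eps)}|u_\eps-u_\eps(x)|^2\Big)^{1/2}
\]
are bounded in $L^2_{\rm loc}(V)$.

\emph{Step 2: compactness.} Let $\bar u_\eps(y)$ be the average of $u_\eps$ with weight $(1-d(y,\cdot)/\eps)_+$. By (F3),
\begin{equation}\label{e:moll}
|\bar u_\eps(x)-u_\eps(x)|\le C\eps g_\eps(x),\qquad \Lip\big(\bar u_\eps|_{B(x,R\eps)}\big)\le Cg_\eps(x).
\end{equation}
So $\bar u_\eps$ and $\nabla\bar u_\eps$ are bounded in $L^2_{\rm loc}$. Cover a compact set by finitely many balls of radius $r$ with bounded overlap. By the Poincar\'e inequality, replacing $\bar u_\eps$ by its averages on these balls makes an error at most $Cr$ in $L^2$. Hence the sequence is precompact. Along a subsequence, $\bar u_\eps$ and $u_\eps$ converge to the same $u$, and $\nabla u\in L^2_{\rm loc}$.

Put $D_\eps f(x,\xi)=\eps^{-1}(f(\Phi_x^\eps\xi)-f(x))$. By \eqref{e:moll} and (F2),
\begin{equation}\label{e:holder}
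\|D_\eps\bar u_\eps(x,\cdot)\|_{C^{0,1/s}(\Xi)}\le Cg_\eps(x).
\end{equation}
For fixed $\xi$, the maps $x\mapsto\Phi_x^\eps(\xi)$ form a smooth family of diffeomorphisms, with derivative $\sum_{i\le k}\xi_iY_i$ at $\eps=0$. Moving the difference quotient onto a smooth test density gives convergence in distributions. With \eqref{e:holder} we obtain
\begin{equation}\label{e:weak}
D_\eps\bar u_\eps(\cdot,\xi)\rightharpoonup\langle\xi_H,\nabla u\rangle\quad\text{weakly in }L^2_{\rm loc}(V),\qquad \xi\in\Xi .
\end{equation}

\emph{Step 3: removal of heavy points.} Let $K'\Subset\operatorname{int}K$ be compact neighborhoods of $\supp\varphi$ in $V$. Let $\mathcal G_\eps$ be the set of $x\in K$ with $|\sigma_x^\eps|\le2\max_K|\nu_\cdot|$. By (A2), $m_\eps(K\setminus\mathcal G_\eps)\to0$. We denote by a prime the objects obtained by restricting $J_\eps$ to $\mathcal G_\eps\times\mathcal G_\eps$, which preserves its symmetry. By the Cauchy--Schwarz inequality,
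\[
|\En_\eps(u_\eps,\varphi)-\En'_\eps(u_\eps,\varphi)|\le C\,\En_\eps(u_\eps;V)^{1/2}\,m_\eps(K\setminus\mathcal G_\eps)^{1/2}\to0 .
\]
The measures $\nu'^{\,\eps}_x$ have bounded mass and still satisfy (A2) on $K'$. The unit ball of $C^{0,1/s}(\Xi)$ is compact in $C(\Xi)$, so
\begin{equation}\label{e:dual}
\sup\big\{|\nu'^{\,\eps}_x(\psi)-\nu_x(\psi)|:\|\psi\|_{C^{0,1/s}(\Xi)}\le1\big\}\to0\quad\text{in }L^2(K').
\end{equation}

\emph{Step 4: the limit.} We have $D_\eps\varphi\to\langle\xi_H,\nabla\varphi\rangle$ uniformly. By symmetry,
\[
\En'_\eps(u_\eps-\bar u_\eps,\varphi)=-2k\int_{K'}\frac{u_\eps-\bar u_\eps}{\eps}(x)\;\nu'^{\,\eps}_x\big(D_\eps\varphi(x,\cdot)\big)\,\omega(dx).
\]
The first factor is bounded in $L^2$ by \eqref{e:moll}. The second tends to $0$ in $L^2$, by \eqref{e:dual} and because $\xi_H$ has mean zero under $\nu_x$. So this term tends to $0$.

For the remaining term, \eqref{e:holder} and \eqref{e:dual} give
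\[
\En'_\eps(\bar u_\eps,\varphi)=k\int_{K'}\int D_\eps\bar u_\eps(x,\xi)\,\langle\xi_H,\nabla\varphi(x)\rangle\,\nu_x(d\xi)\,\omega(dx)+o(1).
\]
Partition $\Xi$ into finitely many Borel sets of diameter at most $r$, and freeze $\xi$ in each of them. By \eqref{e:holder} the error is at most $Cr^{1/s}$, uniformly in $\eps$. Apply \eqref{e:weak} to the resulting finite sum, and let $r\to0$. The limit is
\[
k\iint\langle\xi_H,\nabla u\rangle\langle\xi_H,\nabla\varphi\rangle\,d\nu_x\,d\omega=\En(u,\varphi).\qedhere
\]
\end{proof}

To reach every starting point, we apply this lemma at intermediate scales. Let
\[
O(u;x,r)=\Big(\fint_{B(x,r)}\Big|u-\fint_{B(x,r)}u\Big|^2\Big)^{1/2}.
\]

\begin{lemma}\label{l:decay}
Let $\sigma^\eps$ be uniformly admissible and $z\in\Omega$. There are $C,\alpha,r_0>0$ such that, for small $\eps$ and every bounded Borel $u$,
\[
O(u;x,r)\le Cr^\alpha\big(\sup|u|+\sup|L_\eps u|\big)\qquad\text{if }d(x,z)<r_0\text{ and }\eps\le r\le r_0 .
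\]
\end{lemma}

\begin{proof}
Let $\hat B_t$ be the ball of radius $t$ about the identity of $G_z$. Let $\hat L$ be the left-invariant sub-Laplacian of $G_z$ with coefficient matrix $A_z$. By hypoellipticity, the solutions of $\hat Lv=0$ on $\hat B_{1/2}$ with $\int v^2d\omega_z\le\omega_z(\hat B_1)$ are bounded in $C^1$ on $\hat B_{1/4}$. Fix $\vartheta<1/4$ such that all of them oscillate by at most $1/4$ on $\hat B_\vartheta$. We claim that, for some $r_0>0$,
\begin{equation}\label{e:contract}
O(u;x,\vartheta r)\le\tfrac12O(u;x,r)+r\sup|L_\eps u|\qquad\text{if }d(x,z)<r_0\text{ and }\eps/r_0\le r\le r_0 .
\end{equation}
Iterating \eqref{e:contract} proves the lemma. The radii between $\eps$ and $\eps/r_0$ cost only a constant, by (F3).

Suppose that \eqref{e:contract} fails for functions $u_j$, with $x_j\to z$, $r_j\to0$ and $\eps_j/r_j\to0$. Normalize $u_j$ to have mean zero on $B(x_j,r_j)$ and $O(u_j;x_j,r_j)=1$. Then $O(u_j;x_j,\vartheta r_j)$ is bounded, so $r_j^2\sup|L_{\eps_j}u_j|\to0$.

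Pull everything back by $\Phi_{x_j}^{r_j}$, dividing distances by $r_j$ and $\omega$ by $r_j^Q$, and leaving the masses of the kernels unchanged. We obtain reversible walks with step $\eps_j/r_j$ and generator $r_j^2L_{\eps_j}$. The frames $Y^{x_j,r_j}$ converge smoothly to that of $G_z$, and the densities converge uniformly. The charts defined by these frames at scale $\eps_j/r_j$ correspond exactly to the charts $\Phi^{\eps_j}$. So (A3) holds with the same constants, and (A2) holds uniformly, with the constant tangent measure $\nu_z$.

The proof of Lemma~\ref{l:limit} uses only these properties, together with the inclusions and H\"older bounds of (F2) and with (F3), whose constants are unchanged by the rescaling. It therefore applies to this sequence. By \eqref{e:cacc} the rescaled energies are bounded on $\hat B_{1/2}$. Hence a subsequence of $u_j\circ\Phi_{x_j}^{r_j}$ converges in $L^2_{\rm loc}(\hat B_{1/2})$ to a solution $v$ as above. Along it $\limsup O(u_j;x_j,\vartheta r_j)\le1/4$, a contradiction.
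\end{proof}

\begin{prop}\label{p:resolvent}
Let $f_\eps$ be uniformly bounded Borel functions on $M$ that converge to $f$ locally in measure on $\Omega$. Then $u_\eps=(\lambda-L_\eps)^{-1}f_\eps$ converges to $R_\lambda f$ locally in measure on $\Omega$. In the uniformly admissible case it converges locally uniformly.
\end{prop}

\begin{proof}
The functions $u_\eps$ and $L_\eps u_\eps=\lambda u_\eps-f_\eps$ are uniformly bounded. By \eqref{e:cacc}, Lemma~\ref{l:limit} applies near each point of $\Omega$. We can therefore pass to the limit along subsequences in
\[
\int(\lambda u_\eps-f_\eps)\varphi\,dm_\eps+\En_\eps(u_\eps,\varphi)=0 .
\]
Every limit is a bounded weak solution of $(\lambda-L)u=f$, so it equals $u=R_\lambda f$. This proves the first assertion.

In the uniform case, fix $z\in\Omega$. Summing Lemma~\ref{l:decay} over dyadic radii gives
\[
\fint_{B(x,3\eps)}\Big|u_\eps-\fint_{B(x,r)}u_\eps\Big|\le Cr^\alpha\qquad\text{for }3\eps\le r\le r_0 .
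\]
Let $\eps\to0$ and then $r\to0$. Since $u_\eps\to u$ in $L^2_{\rm loc}$ and $u$ is continuous, we find that $\fint_{B(x,3\eps)}|u_\eps-u|\to0$ uniformly for $x$ near $z$.

The masses $|\sigma_x^\eps|$ are bounded near $z$. By (A3), there is a fixed $b>0$ such that $\Pi_\eps^2(x,\cdot)$ dominates $b$ times the normalized volume of a ball of radius $a\eps$ inside $B(x,3\eps)$. Also $u_\eps-\Pi_\eps^2u_\eps=O(\delta)$ and $u-\Pi_\eps^2u=o(1)$. Thus, uniformly near $z$,
\[
|u_\eps-u|(x)\le(1-b)\sup_{B(x,3\eps)}|u_\eps-u|+o(1).
\]
Iterate this $j$ times, let $\eps\to0$, and then let $j\to\infty$.
\end{proof}

\emph{Proof of} (i). Let $\hat\Omega=\Omega\cup\{\infty\}$ be the one-point compactification. Sending $M\setminus\Omega$ to $\infty$, we first regard the walk $q_t^\eps$ as a path in $\hat\Omega$.

Let $\varphi\in C_c^\infty(\Omega)$, and start the chain $Z_j=q^\eps_{j\delta}$ from the measure $m_\eps$. We use the decomposition of \cite{LZ}:
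\[
\varphi(Z_{j+1})-\varphi(Z_{j-1})=\big[\varphi(Z_{j+1})-\Pi_\eps\varphi(Z_j)\big]-\big[\varphi(Z_{j-1})-\Pi_\eps\varphi(Z_j)\big].
\]
The first brackets are martingale differences. By reversibility, so are the second in reversed time. Both are $O(\eps)$, and both vanish unless $Z_j$ lies in a fixed compact subset of $\Omega$, whose $m_\eps$-measure is bounded. Summing over $j$ and applying Burkholder's inequality gives $\E_{m_\eps}|\varphi(Z_j)-\varphi(Z_0)|^4\le Cj^2\eps^4$. The speed of the walk is at most $\eps/\delta$, so
\[
\E_{m_\eps}|\varphi(q^\eps_t)-\varphi(q^\eps_{t'})|^4\le C|t-t'|^2\qquad\text{for all }t,t'\ge0 .
\]
Countably many such $\varphi$ separate the points of $\hat\Omega$. By Kolmogorov's criterion, the measures $\int_KP_q^\eps\,m_\eps(dq)$ are tight for each compact $K\subset\Omega$. Given $\alpha>0$, Markov's inequality then provides a compact set $\mathcal K$ of probability measures such that, for each small $\eps$, both $P_q^\eps$ and $P_q$ lie in $\mathcal K$ for all $q\in K$ outside a set of volume at most $\alpha$.

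Let $f_1,\dots,f_l\in C(\hat\Omega)$, and let $T_1,\dots,T_l$ be independent exponential times with rates $\lambda_1,\dots,\lambda_l$. The functionals
\[
F(\gamma)=\E\prod_{i=1}^lf_i\big(\gamma(T_1+\dots+T_i)\big)
\]
are continuous. By uniqueness of Laplace transforms they separate probability measures, so they generate the weak topology on $\mathcal K$.

Replace each $T_i$ by the geometric time that equals $j\delta$ with probability $\lambda_i\delta(1+\lambda_i\delta)^{-j-1}$. This changes $\int F\,dP$ by $o(1)$, uniformly for $P\in\mathcal K$. For $P=P_q^\eps$ the new expression is
\[
\lambda_1(\lambda_1-L_\eps)^{-1}\big(f_1\,\lambda_2(\lambda_2-L_\eps)^{-1}(f_2\cdots)\big)(q).
\]
By Proposition~\ref{p:resolvent} and induction, it converges locally in measure to $\int F\,dP_q$. This proves (i) for paths in $\hat\Omega$. If the images of paths in $M$ converge to a path that stays in $\Omega$, then the paths converge in $M$. Since the diffusion does not explode, (i) follows.

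\smallskip
\emph{Proof of} (ii). Let $T$ and $T^\eps$ be exponential and geometric times as above, with rate $\lambda$ and independent of the processes. Let $F$ be bounded and continuous on path space. By (i), Proposition~\ref{p:resolvent} applies to $f_\eps(x)=\int F\,dP_x^\eps$. It shows that, from every $q\in\Omega$,
\begin{equation}\label{e:shift}
(q^\eps_{T^\eps+t})_{t\ge0}\ \text{converges in law to}\ (q_{T+t})_{t\ge0}.
\end{equation}

It remains to control the path before $T^\eps$. Let $\bar B(q,3r)\subset\Omega$. Choose a continuous $\varphi$ supported in $B(q,r)$, with $0\le\varphi\le1=\varphi(q)$, and put $v_\lambda=\lambda R_\lambda\varphi$. As $\lambda\to\infty$, we have $v_\lambda(q)\to1$ by continuity of paths. Outside $\supp\varphi$, the function $v_\lambda$ is a non-negative subsolution for $L$ that tends to $0$ in $L^2(m)$. By Moser's estimate it tends to $0$ uniformly on the annulus $\{2r\le d(q,\cdot)\le3r\}$. Let $e_\lambda\to0$ bound both $1-v_\lambda(q)$ and the supremum of $v_\lambda$ on this annulus.

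Let $S$ be the first multiple of $\delta$ at which $d(q,q_t^\eps)\ge2r$, and put $v^\eps=\lambda(\lambda-L_\eps)^{-1}\varphi$. The strong Markov property and the lack of memory of $T^\eps$ give
\[
1-v^\eps(q)\ge\E\big[\mathbf 1_{\{S\le T^\eps\}}\,(1-v^\eps(q_S^\eps))\big].
\]
Since $v^\eps\to v_\lambda$ locally uniformly, for large $\lambda$ we obtain
\[
\limsup_{\eps\to0}\mathbb P(S\le T^\eps)\le e_\lambda/(1-e_\lambda).
\]

On a bounded time interval, the distance between the walk and its shift by $T^\eps$ is at most the diameter of $q^\eps_{[0,T^\eps]}$ plus the modulus of continuity of the shifted path at scale $T^\eps$. By the last estimate and \eqref{e:shift}, both terms tend to $0$ in probability as $\eps\to0$ and then $\lambda\to\infty$. Finally $(q_{T+t})_{t\ge0}$ tends in law to $(q_t)_{t\ge0}$ as $\lambda\to\infty$. The result follows from \cite[Theorem 3.2]{Bil}.\qed

\subsection{A smooth piece of the sphere}
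The next two lemmas give (A3) for all of our walks. Fix $z\in\Omega$ and an adapted frame. Let $\Exp_{x,\eps}(p)$ be the endpoint at time $1$ of the normal geodesic of $Y_1^{x,\eps},\dots,Y_k^{x,\eps}$ that starts at $0$ with covector $p\in\R^n$. It is smooth in $(x,\eps,p)$ up to $\eps=0$. The speed of the geodesic is $|p_H|$, where $p_H=(p_1,\dots,p_k)$. So the unit cylinder $\mathcal C=\{|p_H|=1\}$ does not depend on $(x,\eps)$. Let $E_{x,\eps}$ be the endpoint map on $L^2$ controls.

Call $p_0\in\mathcal C$ \emph{good} if it is a regular point of $\Exp_{z,0}$ and its geodesic is the only minimizer between its endpoints. This geodesic is not abnormal, because the exponential map factors through the endpoint map. Agrachev's theorem (\cite{Agr}, \cite[Chapter 11]{ABB}) states that the points reached by a unique minimizer, which is neither abnormal nor conjugate, form a dense open set. After a dilation, it shows that good covectors exist.

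\begin{lemma}\label{l:stable}
A good covector $p_0$ has a neighborhood $W\subset\R^n$ such that, for $(x,\eps)$ near $(z,0)$, the map $\Exp_{x,\eps}$ is a diffeomorphism on $W$ and each $p\in W$ gives the only minimizer to $\Exp_{x,\eps}(p)$.
\end{lemma}

\begin{proof}
The first assertion is the inverse function theorem. Suppose that the second fails along $(x_j,\eps_j,p_j)\to(z,0,p_0)$. Let $u_j$ be an energy-minimizing control with the same endpoint as the geodesic of $p_j$, but different from its control. Then $\limsup\|u_j\|\le1$, and every weak limit steers $G_z$ to $\Exp_{z,0}(p_0)$. Hence $u_j$ converges strongly to the control $u_0$ of $p_0$.

The differentials $DE_{x_j,\eps_j}(u_j)$ converge to the surjective map $DE_{z,0}(u_0)$. So $u_j$ is normal for large $j$, and its Lagrange multiplier converges to that of $u_0$. Its initial covector therefore tends to $p_0$, and equals $p_j$ by local injectivity. This is a contradiction.
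\end{proof}

Fix a good $p_0$ and a small connected neighborhood $W'\Subset W\cap\mathcal C$ of $p_0$ in $\mathcal C$. For $t$ near $1$, let $\tau_x^{\eps,t}$ be the image of the surface measure of $W'$ under $p\mapsto\Phi_x^\eps(\Exp_{x,\eps}(tp))$. Let $\Sigma=\Exp_{z,0}(W')$, a smooth hypersurface contained in the unit sphere of $G_z$.

\begin{lemma}\label{l:two}
No non-zero linear function of $\xi_H$ is constant on $\Sigma$. There is $t_0>0$ with the following property. Suppose that, for almost every $x$ near $z$, the measure $\sigma_x^\eps$ dominates a fixed positive multiple of $\int\tau_x^{\eps,t}\,\pi_\eps(dt)$, where $\pi_\eps$ is a probability measure on $[1-t_0,1]$. Then (A3) holds near $z$. If the domination holds for every $x$, so does the inequality $\tau_x\le\sigma_x^\eps$.
\end{lemma}

\begin{proof}
Suppose that $\langle v,\xi_H\rangle$ is constant on $\Sigma$, with $|v|=1$. The function $\|\cdot\|_z$ is smooth near $\Sigma$. Its differential at a point of $\Sigma$ is the final covector of the minimizer to that point, and it must equal $\pm\langle v,d\xi_H\rangle$. A covector that annihilates the derived algebra generates a horizontal line. So $\Sigma\subset\{\pm v\}$, which is impossible since $n\ge2$.

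Next we show that the product map $\Sigma\times\Sigma\to G_z$ is a submersion somewhere. Otherwise
\[
\xi^{-1}\,T_\xi\Sigma=(T_{\xi'}\Sigma)\,\xi'^{-1}\qquad\text{for all }\xi,\xi'\in\Sigma .
\]
Then $\Sigma$ is an integral manifold of a left-invariant hyperplane field, which must come from a subalgebra. A subalgebra of codimension one in a nilpotent Lie algebra contains the derived algebra. So it is the kernel of a linear function of $\xi_H$, and this function is constant on $\Sigma$, a contradiction. Let $\xi_0$ be the image of a point where the product map is a submersion.

In the chart $\Phi_x^\eps$, two steps with parameters $(t,p)$ and $(t',p')$ end at
\[
\exp\Big(\sum_i\xi_i'\,Y_i^{x,\eps}\Big)(\xi),\qquad \xi=\Exp_{x,\eps}(tp),\quad\xi'=\Exp_{\Phi_x^\eps(\xi),\eps}(t'p').
\]
By (F1) this is smooth in all variables up to $\eps=0$. At $(x,\eps,t,t')=(z,0,1,1)$ it is the product map. By the implicit function theorem, for all nearby parameters the image of $dp\,dp'$ dominates a fixed multiple of Lebesgue measure on a fixed neighborhood of $\xi_0$. With (F2), this gives the lower bound in (A3).

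For fixed $(t,p)$, the map $x\mapsto\Phi_x^\eps(\Exp_{x,\eps}(tp))$ is $C^1$-close to the identity. This gives the upper bounds in (A3), after multiplying the kernel by a small constant.
\end{proof}

\subsection{Proof of Theorem~\ref{t:shell}}
Let $\sigma_x^\eps$ be $(\eta\eps^Q)^{-1}$ times the restriction of $\omega$ to the shell. Then (A1) holds because $d$ is symmetric.

By (F2), the pull-back of the shell differs from $\{1-\eta\le\|\xi\|_x<1\}$ by a set of measure $O(\eps^{1/s})=o(\eta)$. With (F1), this gives the uniform version of (A2). The tangent measure is
\[
\nu_x=\hat\sigma_x\quad\text{if }\eta_0=0,\qquad \nu_x=\frac1{\eta_0}\int_{1-\eta_0}^1t^{Q-1}(\dil_t)_*\hat\sigma_x\,dt\quad\text{if }\eta_0>0.
\]
It is weakly continuous in $x$, by continuity of $\|\xi\|_x$ and the formula
\[
\hat\sigma_x(\psi)=Q\int_{\|\xi\|_x<1}\psi\big(\dil_{1/\|\xi\|_x}\xi\big)\,d\omega_x .
\]
It is invariant under the isometric automorphism $\dil_{-1}:\xi_i\mapsto(-1)^{w_i}\xi_i$, so $\xi_H$ has mean zero. The covariance is nondegenerate by Lemma~\ref{l:two}, since $\hat\sigma_z$ has a positive density on $\Sigma$.

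By Lemma~\ref{l:stable}, $(t,p)\mapsto\Exp_{x,\eps}(tp)$ is a system of coordinates in which $t$ is the distance from $0$. So $\sigma_x^\eps$ dominates a fixed multiple of the average of $\tau_x^{\eps,t}$ over $t\in[1-\min(\eta,t_0),1]$. By Lemma~\ref{l:two} the family is uniformly admissible. Its measure $m$ is a constant multiple of $\theta\omega$, and its tensor is $\kappa A$. Theorem~\ref{t:general}(ii) gives the result.\qed

\subsection{Proof of Theorem~\ref{t:sphere}}
We use the kernels $\sigma_x^r=r^{1-Q}\sigma_{x,r}$ and the tangent measures $\hat\sigma_x$.

\emph{Step 1: symmetry.} Let $f=d(x,\cdot)$, and let $y\in\Omega\setminus\{x\}$ be a Lebesgue point of $\nabla f$. By (F1) and (F2), the functions $(f\circ\Phi_y^r-f(y))/r$ converge locally uniformly to $\langle\nabla f(y),\xi_H\rangle$ as $r\to0$. They take the value $-1$ at a point of rescaled distance $1$, on a minimizer from $y$ to $x$. Hence $|\nabla f|=1$ almost everywhere in $\Omega$.

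The horizontal gradient of a Lipschitz function vanishes almost everywhere on the preimage of a null set, as one sees by restricting to integral curves of the $Y_i$. So the image of $\omega|_\Omega$ under $f$ is absolutely continuous. By disintegration and Lebesgue's differentiation theorem, if $\bar B(x,r_1)\subset\Omega$, then the limit \eqref{e:surface} exists for almost every $r<r_1$, and
\[
\omega|_{B(x,r_1)}=\int_0^{r_1}\sigma_{x,r}\,dr .
\]
Near the diagonal of $K\times K$, the measures $\omega(dx)\sigma_{x,r}(dy)$ therefore disintegrate $\omega\otimes\omega$ with respect to $d$. By uniqueness of disintegrations, they are symmetric for almost every small $r$. After removing a null set of radii, (A1) holds. By Fubini's theorem we may also assume that \eqref{e:surface} exists for almost every $x\in K$. Then (A3) follows from Lemmas~\ref{l:stable} and~\ref{l:two}, with $t=1$.

\emph{Step 2: a lower bound.} Fix $x$ and a continuous $\psi>0$. Let $V=(V_1,\dots,V_k)$ be smooth and compactly supported, with $|V|\le\psi$, and put $V^r=\sum_iV_iY_i^{x,r}$. Let $d_r=d_{x,r}(0,\cdot)$ and $\chi_h=\min\{1,(1-d_r)_+/h\}$. Integration by parts with respect to Lebesgue measure gives
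\[
\int\chi_h\dive V^r\,d\xi\le\frac1h\int_{\{1-h\le d_r<1\}}\psi\,d\xi .
\]
If \eqref{e:surface} exists at $r$, letting $h\to0$ yields
\[
\int_{\{d_r<1\}}\dive V^r\,d\xi\le\nu_x^r(\psi/\rho_{x,r}).
\]
Let $r\to0$ through such radii, and take the supremum over $V$. Since $\hat\sigma_x$ is the perimeter measure of the unit ball, we obtain
\begin{equation}\label{e:lsc}
\liminf_{r\to0}\nu_x^r(\psi)\ge\hat\sigma_x(\psi).
\end{equation}

\emph{Step 3: there is no excess on average.} As $\eps\to0$,
\[
\int_1^2t^{Q-1}|\nu_x^{\eps t}|\,dt=\eps^{-Q}\omega\big(B(x,2\eps)\setminus B(x,\eps)\big)\to(2^Q-1)\theta(x)=\int_1^2t^{Q-1}|\hat\sigma_x|\,dt .
\]
Let $0<\psi<1$. Apply \eqref{e:lsc} to both $\psi$ and $1-\psi$, and compare with the last display. This gives
\[
\int_1^2|\nu_x^{\eps t}(\psi)-\hat\sigma_x(\psi)|\,dt\to0 .
\]
By linearity this holds for every continuous $\psi$. By (F3) and dominated convergence, it can be integrated over $x\in U$.

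Take a countable cover of $\Omega$ by such neighborhoods and a countable dense set of functions $\psi$. Enumerate the pairs as $(U_j,\psi_j)$, and set
\[
e(r)=\sum_j2^{-j}\min\Big\{1,\int_{U_j}|\nu_x^r(\psi_j)-\hat\sigma_x(\psi_j)|\,\omega(dx)\Big\},
\]
where the minimum is taken to be $1$ if $r$ is too large for the charts on $U_j$. We have shown that $\eps^{-1}\int_\eps^{2\eps}e\to0$. Hence $\eps^{-1}\int_0^\eps e\to0$, and $e(r)\to0$ along a set $I$ of density one at $0$. Along $I$, with the null set of Step 1 removed, the family is admissible. Theorem~\ref{t:general}(i) gives the result.\qed

\subsection{Proof of Theorem~\ref{t:confine}}
Fix a smooth volume on $M$. Let $f_1,\dots,f_l$ be the determinants, with respect to it, of the $n$-tuples of brackets of the $X_i$ of total length $Q$. They are defined locally up to sign, and $F=(\sum_if_i^2)^{1/2}$ is defined globally.

Since $\Omega$ is principal, all determinants of smaller total length vanish identically, and $\{F>0\}=\{x:Q(x)=Q\}$. By lower semicontinuity of each $\dim\D^j_x$, this set consists of regular points. So $\Omega$ is one of its components. The theorem of Nagel, Stein and Wainger \cite{NSW} states that, uniformly on compact subsets of $M$, the volume $\omega(B(x,r))$ is comparable to the sum of the absolute values of the bracket determinants at $x$, each multiplied by $r$ to its total length. Hence $\theta\le CF$ on $K\cap\Omega$, for every compact $K\subset M$.

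Let $f$ be smooth, let $\varphi\ge0$ be smooth with compact support, and let $0<b<1/2$. Integrating by parts with respect to the smooth volume,
\[
\int\varphi\,\frac{|\nabla f|^2}{\sqrt{f^2+b^2}}=-\int\operatorname{arsinh}(f/b)\,\dive(\varphi\nabla f)\le C\log(1/b).
\]
We have $|\nabla F|^2\le\sum_i|\nabla f_i|^2$, and $f_i^2+b^2\le2F^2$ where $F\ge b$. Using a partition of unity, we obtain
\[
\int_{K\cap\{F\ge b\}}\frac{|\nabla F|^2}F\,d\omega\le C\log(1/b).
\]
For small $t>0$, let $\chi_t$ equal $0$ where $F\le t^2$, equal $1$ where $F\ge t$, and equal $\log(F/t^2)/\log(1/t)$ in between. Then $\chi_t\to1$ on $\Omega$ as $t\to0$. With $m=\theta\omega$,
\[
\int_{K\cap\Omega}|\nabla\chi_t|^2\,dm\le\frac C{\log(1/t)}\to0 .
\]

Let $v$ be a bounded solution of $(\lambda-L_\omega)v=0$. By the growth assumption, there is $\alpha>0$ such that $e^{-2\alpha d(o,\cdot)}$ is $m$-integrable. The function
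\[
\varphi=\chi_t\,\big(e^{-\alpha d(o,\cdot)}-e^{-\alpha R}\big)_+,
\]
restricted to $\Omega$, has compact support, because $M$ is complete and $\Omega$ is closed in $\{F>0\}$. Insert it in \eqref{e:cacc0}, let $t\to0$, and then let $R\to\infty$. Since $A\le k$,
\[
\lambda\int v^2e^{-2\alpha d(o,\cdot)}\,dm\le k\alpha^2\int v^2e^{-2\alpha d(o,\cdot)}\,dm<\infty .
\]
For $\lambda>k\alpha^2$ this forces $v=0$, so there is no explosion.\qed

\subsection{Proof of Theorem~\ref{t:exp}}
\emph{Step 1: symmetry and scaling.} The reversal $\zeta\mapsto-e^{\vec H}(\zeta)$ exchanges the ends of a geodesic. It preserves $H$, the Liouville measure and minimality. It also preserves $\Jac$. Indeed, if $B$ is the block of the symplectic matrix $De^{\vec H}$ that sends initial covectors to final positions, then the corresponding block of its inverse is $-B^T$. Hence the endpoint measures of \eqref{e:beta} satisfy (A1), once we know that they are finite.

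Use the coordinates $\zeta(Y_i)=\eps^{2-w_i}p_i$, and multiply \eqref{e:beta} by a suitable power of $\eps$. Then $\nu_x^\eps$ is the image under $\Exp_{x,\eps}$ of
\begin{equation}\label{e:density}
\rho_x^{-1}\Big(\rho_x\,\rho_{x,\eps}(\Exp_{x,\eps}p)\,|\det D_p\Exp_{x,\eps}|\Big)^\beta\,\mathbf 1_{\mathcal C_{x,\eps}}(p)\,dp,
\end{equation}
where $\mathcal C_{x,\eps}\subset\mathcal C$ is the set of covectors that minimize on $[0,1]$. For $\eps=0$ this image is $\nu_x^{(\beta)}$. Apart from the indicator function, the density is continuous in $(x,\eps,p)$.

\emph{Step 2: boundedness.} At each point the ample covectors contain a non-empty Zariski-open set, and their geodesics have no abnormal initial segment \cite{ABR}. So almost every $p\in\mathcal C$ gives a geodesic that is not abnormal on $[0,1]$. We claim that the elements of $\mathcal C_{x,\eps}$ with this property are bounded, uniformly for $(x,\eps)$ near $(z,0)$. The argument is that of \cite{AL}, with parameters.

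Otherwise there are such covectors with $|p_j|\to\infty$ and $(x_j,\eps_j)\to(z,0)$. By (F2), a subsequence of their controls $u_j$ converges strongly to a minimizing control $u$ of $G_z$ with norm $1$. Write $E_j=E_{x_j,\eps_j}$. The final covectors $\zeta_j$ satisfy $|\zeta_j|\to\infty$, by the adjoint equation. The first and second order conditions at a regular minimizer are
\[
\zeta_j\,DE_j(u_j)=u_j,\qquad \zeta_j\,D^2E_j(u_j)(v,v)\le\|v\|^2\quad\text{for }v\in\ker DE_j(u_j).
\]
Let $\bar\zeta$ be a limit of $\zeta_j/|\zeta_j|$. It annihilates the image of $DE_{z,0}(u)$. Moreover, $\bar\zeta D^2E_{z,0}(u)$ is not positive definite on any subspace of dimension $n+1$, because such a subspace meets every $\ker DE_j(u_j)$ non-trivially.

An abnormal covector whose second variation has finite positive or negative index satisfies the Goh condition (\cite[Chapter 20]{AS}, \cite[Chapter 12]{ABB}). So the lift defined by $\bar\zeta$ annihilates the first two layers, contrary to the hypothesis.

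\emph{Step 3: convergence of the indicators.} Let $t_c(p)$ be the cut time in $G_z$. The diffeomorphism $p_i\mapsto t^{w_i-1}p_i$ of $\mathcal C$ divides $t_c$ by $t$. So $\{t_c=1\}$ is null, since otherwise there would be uncountably many disjoint sets of positive measure. If $t_c(p)<1$, then $p\notin\mathcal C_{x,\eps}$ for $(x,\eps)$ near $(z,0)$, by (F2).

Suppose that $t_c(p)>1$ and that the geodesic is not abnormal on $[0,1]$. By analyticity it has no abnormal segment. Such a geodesic cannot minimize beyond a conjugate point, or beyond a point reached by a second minimizer \cite[Chapter 8]{ABB}. So $p$ is good, and $p\in\mathcal C_{x,\eps}$ for $(x,\eps)$ near $(z,0)$, by Lemma~\ref{l:stable}. We conclude that $\mathbf 1_{\mathcal C_{x,\eps}}\to\mathbf 1_{\mathcal C_{z,0}}$ almost everywhere as $(x,\eps)\to(z,0)$.

\emph{Step 4: conclusion.} By Steps 2 and 3, the measures \eqref{e:density} are finite, and dominated convergence gives $\nu_x^\eps\to\nu_z^{(\beta)}$ as $(x,\eps)\to(z,0)$. The value $\eps=0$ is allowed here. This proves both the uniform version of (A2) and the continuity of $\nu_x^{(\beta)}$. Invariance under $\dil_{-1}$ shows that $\xi_H$ has mean zero. The density \eqref{e:density} is bounded below near a good covector, so Lemma~\ref{l:two} gives (A3) and the nondegeneracy of the covariance. The convergence follows from Theorem~\ref{t:general}(ii).

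For $\beta=0$, formula \eqref{e:density} depends on $\omega$ only through the factor $\rho_x^{-1}$, which cancels in both $m_0$ and $A^{(0)}$.

Finally, let $\beta=1$. Strictly abnormal minimizers satisfy the Goh condition \cite[Chapter 12]{ABB}, so the unit sphere of $G_z$ is $\Exp_{z,0}(\mathcal C_{z,0})$. On the image of the good covectors, $\nu_z^{(1)}$ and $\hat\sigma_z$ agree, by Lemma~\ref{l:stable} and the change of variables formula. The other covectors in $\mathcal C_{z,0}$ form a null set, by Step 3. The map $(t,p)\mapsto\dil_t\Exp_{z,0}(p)$ is smooth, so the cone over their image is $\omega_z$-null, and the image itself is $\hat\sigma_z$-null. Hence $\nu_z^{(1)}=\hat\sigma_z$ and $L^{(1)}=L_\omega$.\qed

\end{document}
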